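\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title{The plethystic factorisations of a Schur-positive function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\La=\CC[p_1,p_2,\dots]$ be the ring of symmetric functions. The ordinary product on $\La$ records the tensor product of polynomial functors, and the plethysm product $\circ$ records their composition. Rajan \cite{Rajan} proved that tensor products of irreducible representations factorise uniquely. Bowman and Paget \cite[Theorem A]{BP} proved that $s_\nu\circ s_\mu$ determines $\nu$ and $\mu$ outside of five exceptional cases. Their theorem allows two factors on each side, all of them Schur functions. We remove both restrictions, and answer the question: {\em ``in which ways can the character of an arbitrary polynomial functor be written as a plethysm?''}

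We call a symmetric function of degree $n\geq1$, not necessarily homogeneous, {\sf regular} if its coefficient of $p_1^n$ is non-zero. Every non-constant Schur-positive function is regular, and so is every plethystic factor of a regular function. The {\sf units} for plethysm are the functions $\alpha p_1+\beta$ with $\alpha\ne0$. A function of degree greater than $1$ is {\sf $\circ$-prime} if it is not a plethysm of two non-units.

A {\sf Ritt identity} is an equality $b_1\circ a_1=b_2\circ a_2$ of one of the forms
\begin{align}
(p_1^rz^m)\circ p_1^m&=p_1^m\circ\bigl(p_1^r\,(z\circ p_1^m)\bigr),\tag{I}\\
T_n(p_1)\circ T_m(p_1)&=T_m(p_1)\circ T_n(p_1).\tag{II}
\end{align}
Here $m,n\geq2$ are coprime and $T_n$ is the Chebyshev polynomial. In (I), $r\geq 1$, the function $z$ is regular or equal to $1$, and $n=r+m\deg z$.

\begin{thmA}
Let $g_1,g_2$ be regular, and let $f_1,f_2$ be arbitrary non-constant symmetric functions. Then $f_1\circ g_1=f_2\circ g_2$ if and only if, after possibly exchanging the subscripts, one of the following holds:
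\begin{enumerate}
\item[(a)] $g_1=a\circ g_2$ and $f_2=f_1\circ a$ for some regular $a$;
\item[(b)] there are a Ritt identity $b_1\circ a_1=b_2\circ a_2$, a regular $u$, an element $v\in\La$ and units $\eps_1,\eps_2$ such that
$$f_i=v\circ b_i\circ\eps_i^{-1},\qquad g_i=\eps_i\circ a_i\circ u\qquad(i=1,2).$$
\end{enumerate}
Moreover, any two factorisations of a regular function into $\circ$-primes have the same length, and the same degrees up to order. If one of them has no factor in $\CC[p_1]$, then they agree up to the insertion of pairs $\eps\circ\eps^{-1}$ of units.
\end{thmA}

Regularity cannot be dropped: for general symmetric functions even the number of $\circ$-prime factors is not determined (Example~\ref{sharp}).

To apply Theorem A we ask: {\em ``which Schur functions are $\circ$-prime?''} Factorisations of a Schur function into two Schur functions are classified in \cite[Theorem B]{BP}. Allowing arbitrary factors yields no further composite Schur functions.

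\begin{thmB}
Let $|\la|>1$. Then $s_\la$ is $\circ$-prime, with the two exceptions
$$s_{(3,1)}=s_{(1^2)}\circ s_{(2)},\qquad s_{(2,1^2)}=s_{(1^2)}\circ s_{(1^2)}.$$
\end{thmB}

Let $\mathcal P$ be the set of partitions of size at least $2$ other than $(3,1)$ and $(2,1^2)$. For a word $\bx=\la^1\cdots\la^k$ in the alphabet $\mathcal P$, put $S_\bx=s_{\la^1}\circ\dots\circ s_{\la^k}$, with the empty word giving $s_{(1)}=p_1$. Every iterated plethysm of non-constant Schur functions has this form.

\begin{thmC}
\begin{enumerate}
\item[(a)] Suppose that $f_1\circ S_\bx=f_2\circ S_\by$, where $f_1,f_2\in\La$ are non-constant and $\bx$ is no longer than $\by$. Then $\by=\bz\bx$ and $f_1=f_2\circ S_\bz$ for some word $\bz$. In particular, the non-constant Schur functions generate under plethysm the free monoid on $\{s_\la\mid\la\in\mathcal P\}$.
\item[(b)] Each $S_\bx$ is irreducible in the ring $\La$, and
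$S_{\bx_1}\cdots S_{\bx_k}=S_{\by_1}\cdots S_{\by_l}$
if and only if the two lists of words agree up to order.
\end{enumerate}
\end{thmC}

Thus Theorem C contains both the theorem of Bowman and Paget and the form of Rajan's theorem for $\La$. The exceptions in \cite{BP} are the different ways of cutting one word into two Schur functions. For instance, $s_{(2,1^2)}\circ s_{(2)}$ and $s_{(1^2)}\circ s_{(3,1)}$ both equal $s_{(1^2)}\circ s_{(1^2)}\circ s_{(2)}$. All of our results concern infinitely many variables. We do not treat a fixed finite number of variables, where there are further coincidences such as Hermite reciprocity; see \cite{PW2} for the case of two variables.

The proof in \cite{BP} compares maximal Schur constituents, using \cite{PW1,deBPW}. We work instead with power sums. Viewed as a polynomial in its first variable, $f\circ g$ is an ordinary composite of two polynomials, and so the decomposition theory of Ritt \cite{Ritt} and Engstrom \cite{Eng} applies to it over a large field. Our main task is to show that the resulting decompositions come from plethysms. The restriction of Theorem A to $\CC[p_1]$ is Ritt's theory itself, which we use and do not reprove.

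\section{Power sums, leading monomials\\ and polynomial decomposition}

We refer to \cite[Chapter I]{Mac} for background. We regard symmetric functions as polynomials in the {\sf variables} $p_1,p_2,\dots$, with $\deg p_j=j$, and write $\partial_j=\partial/\partial p_j$. Let $\psi_k$ be the $\CC$-algebra endomorphism of $\La$ with $\psi_kp_j=p_{jk}$. The {\sf plethysm product} is the associative operation
$$f\circ g=f(\psi_1g,\psi_2g,\psi_3g,\dots).$$
We write $\La\circ g$ for the subalgebra $\CC[\psi_1g,\psi_2g,\dots]$.

The {\sf top index} $t(f)$ of a non-constant $f$ is the largest $j$ such that $f$ involves $p_j$. Clearly $t(\psi_kf)=k\,t(f)$. Functions with distinct top indices are algebraically independent, since each involves a variable that is absent from those of smaller top index.

We order the monomials in the $p_j$ first by degree, then by the exponent of $p_1$, then by that of $p_2$, and so on. This total order is preserved by multiplication and by each $\psi_k$, and each monomial has finitely many predecessors. We let $\lm(f)$ denote the {\sf leading monomial} of $f\neq0$. Thus $g$ is regular precisely when $\lm(g)=p_1^n$ for some $n\geq1$. The coefficient of $p_1^{|\la|}$ in $s_\la$ is positive, so non-constant Schur-positive functions are regular.

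\begin{lem}\label{lm}
If $f\ne0$ and $g$ is non-constant, then $f\circ g\neq0$ and $\lm(f\circ g)=\lm(f)\circ\lm(g)$. Hence degrees multiply under plethysm, and $f_1\circ g=f_2\circ g$ implies $f_1=f_2$. Also, $f\circ g$ is regular if and only if both $f$ and $g$ are.
\end{lem}

\begin{proof}
Put $N=\lm(g)$. For a monomial $M$ we have $\lm(M\circ g)=M\circ N$, so it suffices to show that $M<M'$ implies $M\circ N<M'\circ N$. This is clear if the degrees differ. Otherwise let $p_k$ be the first variable with different exponents in $M$ and $M'$, and let $p_l$ be the first variable in $N$. The exponents of $M\circ N$ and $M'\circ N$ first differ at $p_{kl}$, where the latter is larger.
\end{proof}

\begin{lem}\label{reduce}
Let $u$ be regular of degree $d$, and let $y\in\La$.
\begin{enumerate}
\item[(i)] The leading monomial of a non-zero element of $\La\circ u$ is a $d$th power.
\item[(ii)] We can write $y=y_0+y_1$ with $y_0\in\La\circ u$, where either $y_1=0$, or $\lm(y_1)\leq\lm(y)$ and $\lm(y_1)$ is not a $d$th power.
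\item[(iii)] If some $\psi_ky$ lies in the field of fractions of $\La\circ u$, then $y\in\La\circ u$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lm} gives $\lm(f\circ u)=\lm(f)^d$, which proves (i). If $\lm(y)=M^d$, subtract a multiple of $M\circ u$ so as to lower the leading monomial. Repeating this proves (ii). In (iii), $\psi_ky_1$ also lies in the field of fractions. If $y_1\neq0$, then $\psi_k\lm(y_1)$ is a quotient of $d$th powers by (i), so $\lm(y_1)$ is a $d$th power, a contradiction.
\end{proof}

We now turn to polynomials in one variable $X$ over a field $\Omega$ which is abstractly isomorphic to $\CC$. The next lemma is the classical comparison of coefficients used by Levi \cite{Levi}.

\begin{lem}\label{root}
Let $P,Q\in\Omega[X]$ be monic and non-constant, with $\deg P=j$. Suppose that the coefficients of $P(Q)$ lie in a $\mathbb Q$-subalgebra $\mathcal O$ of $\Omega$. Then $Q-Q(0)\in\mathcal O[X]$. If $j\geq2$ and $P$ has no term in $X^{j-1}$, then $P,Q\in\mathcal O[X]$.
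\end{lem}

\begin{proof}
Let $q=\deg Q$. For $1\leq i\leq q$, the coefficient of $X^{jq-i}$ in $Q^j$ is $j$ times the coefficient of $X^{q-i}$ in $Q$, plus an integer polynomial in the higher coefficients of $Q$. It agrees with the corresponding coefficient of $P(Q)$ when $i<q$, and also when $i=q$ under the additional hypothesis. The claims about $Q$ follow by induction on $i$. We then recover $P$ from $P(Q)$ by repeated division by $Q$.
\end{proof}

The {\sf Dickson polynomial} $D_n(X,\alpha)=X^n-n\alpha X^{n-2}+\cdots$ is defined by $D_n(Y+\alpha/Y,\alpha)=Y^n+(\alpha/Y)^n$, and involves only exponents congruent to $n$ modulo $2$. We put $T_n(X)=D_n(X,1)$, so that $D_n(\beta X,\beta^2)=\beta^nT_n(X)$.

\begin{thm}[Ritt, Engstrom; see {\cite[Lemma 2.8 and Theorem 2.17]{ZM}}]\label{ritt}
Let $F_i,G_i\in\Omega[X]$ be monic and non-constant, with $F_1(G_1)=F_2(G_2)$. Suppose that $\deg G_1=md$ and $\deg G_2=nd$, where $m,n\geq2$ are coprime. After possibly exchanging the subscripts (together with $m$ and $n$), there are monic $E,U\in\Omega[X]$ and $c_1,c_2\in\Omega$ such that
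$$F_i=E(B_i),\qquad G_i=A_i(U)\qquad(i=1,2),$$
where one of the following holds.
\begin{enumerate}
\item[(i)] For some monic $R\in\Omega[X]$ and $r\geq1$ with $n=r+m\deg R$,
\begin{align*}
A_1&=X^m+c_1,& B_1&=(X-c_1)^rR(X-c_1)^m,\\
A_2&=X^rR(X^m)+c_2,& B_2&=(X-c_2)^m.
\end{align*}
\item[(ii)] We have $m,n\geq3$ and, for some non-zero $\alpha\in\Omega$,
\begin{align*}
A_1&=D_m(X,\alpha)+c_1,& B_1&=D_n(X-c_1,\alpha^m),\\
A_2&=D_n(X,\alpha)+c_2,& B_2&=D_m(X-c_2,\alpha^n).
\end{align*}
\end{enumerate}
\end{thm}

To obtain this form from that in \cite{ZM}, absorb the outermost and innermost linear polynomials into $E$ and $U$, and rescale to make every polynomial monic. If $m=2$, then $D_2(X,\alpha)=X^2-2\alpha$ and $D_n$ is odd, so the Chebyshev case falls under (i); the same applies if $n=2$.

Finally, we recall the Murnaghan--Nakayama rule: $j\,\partial_js_\la=\sum\pm s_\nu$, the sum being over the partitions $\nu$ obtained by removing a rim hook of size $j$ from $\la$. In particular, $\partial_1s_\la=s_{\la/(1)}$. For non-empty $\la$, let $\bar\la$ be the result of deleting its first row and first column. Then
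\begin{equation}\label{top}
t(s_\la)=t=\la_1+\ell(\la)-1\qquad\text{and}\qquad\partial_ts_\la=\pm s_{\bar\la}/t.
\end{equation}

\section{Irreducibility and primality of Schur functions}

This section contains the proof of Theorem B, together with the irreducibility needed for Theorem C. Our first lemma is known: see \cite{Far} for Schur functions and \cite{RSW} for connected skew shapes. We include a short proof.

\begin{lem}\label{irr}
If $\la$ is non-empty, then $s_\la$ is irreducible in $\La$. If $\la$ is not a hook, then so is $s_{\la/(1)}$.
\end{lem}

\begin{proof}
For non-zero homogeneous $f$, let $w(f)$ and $\ell(f)$ be the greatest width and greatest length of a partition in its Schur expansion. Then $w(f)$ is the degree of $f(x_1,x_2,\dots)$ in $x_1$, and so $w$ is additive on products. Applying the involution $\omega$ shows that $\ell$ is additive too. For non-constant $f$, equation \eqref{top} gives $t(f)\leq w(f)+\ell(f)-1$. If $f$ is a product of two non-constant functions, we apply this bound to each factor and obtain
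$$t(f)\leq w(f)+\ell(f)-3.$$
Both functions in the statement have $w\leq\la_1$ and $\ell\leq\ell(\la)$. Both involve $p_t$ for $t=\la_1+\ell(\la)-1$: for the second, note that $\partial_ts_{\la/(1)}=\pm\partial_1s_{\bar\la}/t\neq0$ because $\bar\la$ is non-empty. Hence both are irreducible.
\end{proof}

\begin{proof}[Proof of Theorem B]
The two exceptional identities are standard. Suppose that $s_\la=f\circ g$, where $f$ and $g$ have degree at least $2$. Passing to components of top degree, we may assume that both are homogeneous. As $\psi_jg$ does not involve $p_1$ for $j>1$, the chain rule gives
\begin{equation}\label{chain}
s_{\la/(1)}=\bigl((\partial_1f)\circ g\bigr)\cdot\partial_1g.
\end{equation}
Both factors are non-constant, because $f$ and $g$ are regular. By Lemma~\ref{irr}, $\la$ is a hook, and it is neither a row nor a column. In particular, the theorem holds for rows and columns.

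We now have $\la=(i+1,1^j)$ with $i,j\geq1$, and $s_{\la/(1)}=s_{(i)}s_{(1^j)}$. The two factors in \eqref{chain} are therefore proportional to $s_{(i)}$ and $s_{(1^j)}$, in some order. By the case of rows and columns, $\partial_1f$ is a multiple of $p_1$. If $g$ is proportional to $s_{(i)}$, then $\partial_1g$ is proportional to both $s_{(i-1)}$ and $s_{(1^j)}$, whence $\la=(3,1)$. If $g$ is proportional to $s_{(1^j)}$, we find in the same way that $\la=(2,1^2)$.
\end{proof}

\begin{thm}\label{preserve}
If $f$ is irreducible in $\La$ and $\mu$ is non-empty, then $f\circ s_\mu$ is irreducible in $\La$.
\end{thm}

\begin{proof}
We may assume that $|\mu|\geq2$. Put $g=s_\mu$ and $t=t(g)$. By \eqref{top}, we have $g=Ap_t+B$, where $A,B\in\CC[p_1,\dots,p_{t-1}]$ and $A=\pm s_{\bar\mu}/t$. Let $\La'$ be obtained from $\La$ by inverting all the $\psi_jA$.

We first show that no irreducible factor of $f\circ g$ becomes invertible in $\La'$. This is clear if $A$ is constant. Otherwise $q=\psi_jA$ is irreducible by Lemma~\ref{irr}. It involves $p_j$, and all of its variables have index at least $j$ and less than $jt$. Suppose that $q$ divides $\phi\circ g$ for some $\phi\neq0$, and choose $\phi$ to involve as few variables as possible.

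If the first variable of $\phi$ is $p_i$ with $i<j$, let $\phi_0$ be the leading coefficient of $\phi$ in $p_i$. The leading coefficient of $\phi\circ g$ in $p_i$ is a non-zero scalar multiple of $\phi_0\circ g$. Since $q$ does not involve $p_i$, it divides $\phi_0\circ g$, contrary to the choice of $\phi$. If the last variable of $\phi$ is $p_i$ with $i>j$, define $\phi_0$ in the same way. The leading coefficient of $\phi\circ g$ in $p_{it}$ is $\phi_0\circ g$ times a power of $\psi_iA$, and $q$ divides it. But $q$ does not divide $\psi_iA$, which does not involve $p_j$, so we have the same contradiction. Hence $\phi\in\CC[p_j]$, and $q$ divides $\psi_jg-c$ for some $c\in\CC$. Being homogeneous, $q$ divides $\psi_jg$. This is impossible, as $\psi_jg$ is irreducible of larger degree.

Next, let $\Gamma$ be the subalgebra generated by the $\psi_jg$ for $j\geq1$ and the $p_i$ for $t\nmid i$. These generators have distinct top indices, so $\Gamma$ is a polynomial ring on them, and $f\circ g$ is a prime element of $\Gamma$. Let $\Gamma'\subseteq\La'$ be the localisation of $\Gamma$ at those of its elements which are invertible in $\La'$. An element of $\Gamma'$ which is invertible in $\La'$ is then invertible in $\Gamma'$. If $p_i\in\Gamma'$ for all $i<jt$, it follows that $\psi_jB$ and $(\psi_jA)^{\pm1}$ lie in $\Gamma'$, and hence so does
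$$p_{jt}=(\psi_jg-\psi_jB)/\psi_jA.$$
By induction, $\Gamma'=\La'$. Thus $f\circ g$ is either prime or invertible in $\La'$. None of its irreducible factors in $\La$ is invertible in $\La'$, so it has exactly one, counted with multiplicity.
\end{proof}

\section{Unique factorisation of regular functions}

One might hope for a version of Theorem A which holds throughout $\La$. We begin by ruling this out.

\begin{eg}\label{sharp}
Send the monomial $\prod_ip_{2^i}^{k_i}$ to $\sum_ik_ix^i\in\mathbb N[x]$. Plethysm of such monomials becomes multiplication, and factorisation in $\mathbb N[x]$ is known to be badly behaved (see \cite{CCMS}). The identity
$$(1+x)(4+x^2+3x^3+x^4)=(2+x)^2(1+x^3)$$
translates to
$$(p_1p_2)\circ(p_1^4p_4p_8^3p_{16})=(p_1^2p_2)\circ(p_1^2p_2)\circ(p_1p_8).$$
The function $p_1p_2$ has degree $3$, and so is $\circ$-prime. By Lemma~\ref{lm}, a non-trivial plethystic factorisation of $p_1^4p_4p_8^3p_{16}$ would give a non-trivial factorisation of $(2+x)^2(1-x+x^2)$ in $\mathbb N[x]$. There is none, because $1-x+x^2$ and $(2+x)(1-x+x^2)$ both have a negative coefficient. Thus the left-hand side has two $\circ$-prime factors, whereas the right-hand side refines to at least three.
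\end{eg}

We divide the proof of Theorem A according to the degrees of $g_1$ and $g_2$. When one divides the other, leading monomials suffice.

\begin{thm}\label{divides}
Let $g$ and $u$ be regular, and suppose that $\deg u$ divides $\deg g$. If $f\circ g\in\La\circ u$ for some non-constant $f$, then $g\in\La\circ u$.
\end{thm}

\begin{proof}
Put $d=\deg u$ and $e=\deg g$. Write $g=y_0+y_1$ as in Lemma~\ref{reduce}(ii), and suppose that $y_1\neq0$. Then $M=\lm(y_1)$ is not a $d$th power, so $M<p_1^e$ and $\lm(y_0)=p_1^e$. Taylor's formula gives
\begin{equation}\label{taylor}
f\circ g-f\circ y_0=\sum_{\kappa\neq0}\frac1{\kappa!}\bigl((\partial^\kappa f)\circ y_0\bigr)\prod_j(\psi_jy_1)^{\kappa_j},
\end{equation}
where $\kappa$ runs over multi-indices. The term labelled by $\kappa$, if non-zero, has leading monomial
$$N_\kappa=\lm(\partial^\kappa f)^e\prod_j(\psi_jM)^{\kappa_j}.$$
We have $\psi_jM<p_j^e$, and $p_j\lm(\partial_j\phi)\leq\lm(\phi)$ whenever $\partial_j\phi\ne0$. Hence increasing an entry of $\kappa$ strictly decreases $N_\kappa$, as long as the term remains non-zero. The greatest $N_\kappa$ can therefore occur only among the first-order terms, whose leading monomials are
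$$\lm(\partial_jf)^e\,\psi_jM\qquad(\partial_jf\neq0).$$
Let $p_i$ be the first variable whose exponent in $M$ is not divisible by $d$. As $d$ divides $e$, the first such variable in the displayed monomial is $p_{ij}$. So these monomials are distinct, and none is a $d$th power. Consequently \eqref{taylor} is non-zero and its leading monomial is not a $d$th power. But its left-hand side lies in $\La\circ u$, contradicting Lemma~\ref{reduce}(i).
\end{proof}

Suppose that $f_1\circ g_1=f_2\circ g_2$ as in Theorem A, and that $\deg g_2$ divides $\deg g_1$. Then $g_1=a\circ g_2$ for some $a$. By Lemma~\ref{lm}, $a$ is regular and $f_2=f_1\circ a$, which is case (a). We now consider the remaining degrees.

\begin{thm}\label{coprime}
Let $g_1,g_2$ be regular of degrees $md,nd$, where $m,n\geq2$ are coprime. If $f_1\circ g_1=f_2\circ g_2$ with $f_1,f_2$ non-constant, then case {\rm(b)} of Theorem A holds, after possibly exchanging the subscripts.
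\end{thm}

\begin{proof}
After composing with units, we may assume that $g_1$ and $g_2$ have leading coefficient $1$. Put $h=f_1\circ g_1=f_2\circ g_2$.

\smallskip
{\em Reduction to one variable.}
Let $p_k$ be the first variable of $f_1$, and write $f_1=\sum_j\phi_jp_k^j$ with $\phi_j\in\CC[p_{k+1},p_{k+2},\dots]$. Then
$$h=\sum_j(\phi_j\circ g_1)(\psi_kg_1)^j.$$
Here $\psi_kg_1$ is monic of degree $md$ in $p_k$, and the $\phi_j\circ g_1$ involve only later variables. So $p_k$ is the first variable of $h$ and, by symmetry, of $f_2$.

Put $X=p_k$, and let $\Omega$ be an algebraic closure of $\CC(p_{k+1},p_{k+2},\dots)$. It is algebraically closed of characteristic zero and has the cardinality of $\CC$, so it is isomorphic to $\CC$. For $i=1,2$, define subalgebras of $\Omega$ by
$$L_i=\CC(\psi_jg_i\mid j>k),\qquad \mathcal O_i=\CC[p_{jk}\mid 2\leq j\leq t(g_i)].$$
A non-constant element of $\mathcal O_i$ has smaller top index than every $\psi_jg_i$ with $j>k$, and so is algebraically independent of these functions. That is,
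\begin{equation}\label{constant}
\text{an element of $\mathcal O_i$ which is algebraic over $L_i$ lies in $\CC$.}
\end{equation}
The leading coefficient of $h$ in $X$ lies in $L_1\cap L_2$. Dividing by it, we obtain an equality $F_1(G_1)=F_2(G_2)$ of composites of monic polynomials, with
$$F_i\in L_i[X],\qquad G_i=\psi_kg_i\in\mathcal O_i[X].$$
We apply Theorem~\ref{ritt}, exchanging subscripts if required, and adopt its notation.

\smallskip
{\em The parameters are complex numbers.}
In both cases of Theorem~\ref{ritt}, each $A_i$ has degree at least $2$ and its second-highest coefficient vanishes. By Lemma~\ref{root}, $U$ and $A_i$ lie in $\mathcal O_i[X]$. In particular, $U=\psi_ku$ for some $u\in\La$. Reading off the coefficients of $A_i$, we see that $c_i\in\mathcal O_i$, that $R\in\mathcal O_2[X]$ in case (i), and that $\alpha\in\mathcal O_1\cap\mathcal O_2$ in case (ii).

Applied to $F_i=E(B_i)$, Lemma~\ref{root} gives $B_i-B_i(0)\in L_i[X]$. In both cases the coefficient of $X^{m-1}$ in $B_2$ is $-mc_2$, so $c_2\in L_2$. In case (ii), the coefficients of $X^{n-1}$ and $X^{n-2}$ in $B_1$ are $-nc_1$ and $\binom n2c_1^2-n\alpha^m$. As $n\geq3$, it follows that $c_1,\alpha^m\in L_1$.

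In case (i), $B_1$ has a repeated root $\xi$, because $r\geq2$ or $\deg R\geq1$. Being a root of $dB_1/dX\in L_1[X]$, the element $\xi$ is algebraic over $L_1$. The equation $B_1(\xi)=0$ now shows that $B_1(0)$ is algebraic over $L_1$. Hence so is every root of $B_1$, and in particular so is $c_1$.

By \eqref{constant}, we conclude that $c_1,c_2\in\CC$, and that $\alpha\in\CC$ in case (ii).

\smallskip
{\em The inner factors.}
In case (ii), we have $g_1=D_m(u,\alpha)+c_1$ and $g_2=D_n(u,\alpha)+c_2$. After dividing $u$ by a square root of $\alpha$, these equations read $g_i=\eps_i\circ a_i\circ u$, where the $\eps_i$ are units and the $a_i$ are as in (II).

In case (i), we have $g_1=u^m+c_1$. Since $B_1(c_1)=0$ and $c_1\in\CC$, all the coefficients of $B_1$ lie in $L_1$. Therefore $R^m\in L_1[X]$, and so $R\in L_1[X]$ by Lemma~\ref{root}. Each coefficient of $R$ also lies in $\mathcal O_2$, and thus equals $\psi_ky$ for some $y\in\La$. By Lemma~\ref{reduce}(iii),
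$$y\in\La\circ g_1=\La\circ u^m.$$
From $G_2=U^rR(U^m)+c_2$ we now obtain $g_2=u^r(z\circ u^m)+c_2$ for some $z\in\La$. In other words, $g_i=\eps_i\circ a_i\circ u$ with
$$\eps_i=p_i^{\,0}p_1+c_i=p_1+c_i,\qquad a_1=p_1^m,\qquad a_2=p_1^r(z\circ p_1^m).$$
By Lemma~\ref{lm}, $u$ is regular of degree $d$ and $a_2$ is regular of degree $n$. Comparing leading terms, $z$ is regular or equal to $1$, and $n=r+m\deg z$. So the $a_i$ are as in (I).

\smallskip
{\em The outer factors.}
In either case, let $b_1\circ a_1=b_2\circ a_2$ be the corresponding Ritt identity, and put
$$w=b_1\circ\eps_1^{-1}\circ g_1=b_2\circ\eps_2^{-1}\circ g_2.$$
This function is regular of degree $mnd$. Write $h=y_0+y_1$ as in Lemma~\ref{reduce}(ii), with $y_0\in\La\circ w$. Then $y_1$ lies in both $\La\circ g_1$ and $\La\circ g_2$. If it were non-zero, every exponent in $\lm(y_1)$ would be divisible by $md$ and by $nd$, and hence by $mnd$. Thus $y_1=0$, and $h=v\circ w$ for some $v\in\La$. Cancelling $g_i$ gives $f_i=v\circ b_i\circ\eps_i^{-1}$.
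\end{proof}

Cases (a) and (b) clearly give solutions, so the first part of Theorem A is proved. In both cases we see that
\begin{equation}\label{gcd}
\text{$g_1$ and $g_2$ have a common right factor of degree $\gcd(\deg g_1,\deg g_2)$.}
\end{equation}

A {\sf Ritt move} on a factorisation of a regular function into $\circ$-primes replaces two adjacent factors $f_1\circ g_1$ by $\circ$-primes $f_2\circ g_2$ having the same plethysm, where $\deg g_1\neq\deg g_2$. Primality excludes case (a) of Theorem A, and forces $u$ and $v$ to be units in case (b). Therefore a Ritt move transposes two degrees, and one of $f_1,g_1$ lies in $\CC[p_1]$. The passage from \eqref{gcd} to our last theorem follows the classical argument (compare \cite[Section 2]{ZM}).

\begin{thm}\label{JH}
Any two factorisations of a regular function $h$ into $\circ$-primes are connected by a sequence of Ritt moves and insertions of pairs $\eps\circ\eps^{-1}$ of units.
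\end{thm}

\begin{proof}
We use induction on $\deg h$, and may assume that $h$ is not $\circ$-prime. Write $h=f_1\circ g_1=f_2\circ g_2$, where $g_1,g_2$ are the last factors of the two factorisations. In case (a) of Theorem A, $a$ is a unit. After inserting it we may assume that $g_1=g_2$ and $f_1=f_2$, and induction applies.

In case (b), $u$ is a unit. Put $b_i'=b_i\circ\eps_i^{-1}$. Then $b_1'\circ g_1=b_2'\circ g_2$, and $\deg b_1'=\deg g_2$ is coprime to $\deg g_1$. Suppose that $b_1'=y\circ y'$ with neither factor a unit. By \eqref{gcd}, the functions $y'\circ g_1$ and $g_2$ have a common right factor of degree $\deg y'$. This lies strictly between $1$ and $\deg g_2$, contradicting the primality of $g_2$. So $b_1'$ is $\circ$-prime, and likewise so is $b_2'$.

Fix a factorisation of $v$ into $\circ$-primes or, if $v$ is a unit, absorb it into the $b_i'$. By induction, the given factorisation of $f_i$ is connected to the resulting factorisation of $v\circ b_i'$. A single Ritt move takes $v\circ b_1'\circ g_1$ to $v\circ b_2'\circ g_2$.
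\end{proof}

Both operations preserve the multiset of degrees. If no factor lies in $\CC[p_1]$, then this remains true after inserting units, and no Ritt move is ever available. Theorem A follows.

\begin{proof}[Proof of Theorem C]
For (a), we use induction on the length of $\bx$, the case of the empty word being the cancellation law of Lemma~\ref{lm}. Let $\mu$ and $\pi$ be the last letters of $\bx$ and $\by$, and apply Theorem A with inner factors $s_\mu$ and $s_\pi$. Both are $\circ$-prime by Theorem B. In case (b), $u$ would be a unit, and so one of $s_\mu,s_\pi$ would lie in $\CC[p_1]$, contrary to \eqref{top}. Hence case (a) holds with $a$ a unit, which forces $\mu=\pi$. We cancel $s_\mu$ and apply the inductive hypothesis.

For (b), Lemma~\ref{irr} and repeated use of Theorem~\ref{preserve} show that $S_\bx$ is irreducible. Taking $f_1$ and $f_2$ to be multiples of $p_1$ in (a), we see that $S_\bx$ and $S_\by$ are proportional only when $\bx=\by$. Since $\La$ is a unique factorisation domain, the proof is complete.
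\end{proof}

\begin{thebibliography}{CCMS09}

\bibitem[BP19]{BP}
C.~Bowman and R.~Paget, \emph{The uniqueness of plethystic factorisation}, arXiv:1903.11133.

\bibitem[CCMS09]{CCMS}
P.~Cesarz, S.~T. Chapman, S.~McAdam and G.~J. Schaeffer, \emph{Elastic properties of some semirings defined by positive systems}, in: Commutative algebra and its applications, de Gruyter, 2009, 89--101.

\bibitem[dBPW21]{deBPW}
M.~de Boeck, R.~Paget and M.~Wildon, \emph{Plethysms of symmetric functions and highest weight representations}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:1810.03448.

\bibitem[Eng41]{Eng}
H.~T. Engstrom, \emph{Polynomial substitutions}, Amer. J. Math. \textbf{63} (1941), 249--255.

\bibitem[Far58]{Far}
H.~K. Farahat, \emph{On Schur functions}, Proc. London Math. Soc. (3) \textbf{8} (1958), 621--630.

\bibitem[Lev42]{Levi}
H.~Levi, \emph{Composite polynomials with coefficients in an arbitrary field of characteristic zero}, Amer. J. Math. \textbf{64} (1942), 389--400.

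\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem[PW19]{PW1}
R.~Paget and M.~Wildon, \emph{Generalized Foulkes modules and maximal and minimal constituents of plethysms of Schur functions}, Proc. London Math. Soc. (3) \textbf{118} (2019); arXiv:1608.04018.

\bibitem[PW21]{PW2}
R.~Paget and M.~Wildon, \emph{Plethysms of symmetric functions and representations of $\mathrm{SL}_2(\CC)$}, Algebr. Comb. \textbf{4} (2021), 27--68.

\bibitem[Raj04]{Rajan}
C.~S. Rajan, \emph{Unique decomposition of tensor products of irreducible representations of simple algebraic groups}, Ann. of Math. (2) \textbf{160} (2004), 683--704.

\bibitem[RSvW07]{RSW}
V.~Reiner, K.~M. Shaw and S.~van Willigenburg, \emph{Coincidences among skew Schur functions}, Adv. Math. \textbf{216} (2007), 118--152. Corrigendum by F.~Barekat, V.~Reiner and S.~van Willigenburg, Adv. Math. \textbf{220} (2009), 1655--1656.

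\bibitem[Rit22]{Ritt}
J.~F. Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. \textbf{23} (1922), 51--66.

\bibitem[ZM08]{ZM}
M.~E. Zieve and P.~M\"uller, \emph{On Ritt's polynomial decomposition theorems}, arXiv:0807.3578.

\end{thebibliography}

\end{document}
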